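\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Robin problem on the square]{The Robin problem on the square: \\ multiplicities via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rudnick and Wigman that, for a small
positive Robin parameter $\sigma$, all multiplicities in the Robin spectrum of
the unit square come from interchanging the two coordinates. The proof keeps
$\sigma$ fixed, and consists of squaring the secular equation and using the
convexity of one explicit function. It also yields the largest interval
$0<\sigma\le 3.5502\ldots$ on which the theorem holds, and shows that the
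multiplicities are bounded for each fixed $\sigma>0$.
\end{abstract}

\maketitle

\section{Statement of main results}

Let $\Omega=[0,1]^2$ be the unit square, and let $\sigma>0$. The Robin
eigenvalues of $\Omega$ are the numbers $\lambda$ for which the problem
\[
-\Delta f=\lambda f \quad\text{in }\Omega,\qquad
\frac{\partial f}{\partial \nu}+\sigma f=0\quad\text{on }\partial\Omega
\]
has a nonzero solution, $\nu$ being the outer normal. Separating variables, one
finds that they are, counted with multiplicity,
\[
\Lambda_{n,m}(\sigma)=k_n(\sigma)^2+k_m(\sigma)^2,\qquad n,m\ge 0,
\]
where $k_0<k_1<\dots$ are the Robin frequencies of the unit interval (see
section~\ref{sec:secular}). We always have $\Lambda_{n,m}=\Lambda_{m,n}$. A
relation $\Lambda_{n,m}=\Lambda_{n',m'}$ with $\{n,m\}\ne\{n',m'\}$ will be
called a \emph{nontrivial degeneracy}.

\subsection{Multiplicities for small $\sigma$}

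The Neumann spectrum ($\sigma=0$) consists of the numbers $\pi^2(n^2+m^2)$, and
its multiplicities are unbounded. Rudnick and Wigman \cite[Theorem 1.1]{RW}
proved that there is some $\sigma_0>0$ such that no nontrivial degeneracy occurs
for $0<\sigma<\sigma_0$. Our purpose is to give a simpler proof of their
theorem, which comes with an explicit constant.

\begin{theorem}\label{thm:main}
Let $0<\sigma\le\pi^2/4$. If $\Lambda_{n,m}(\sigma)=\Lambda_{n',m'}(\sigma)$,
then $\{n,m\}=\{n',m'\}$.
\end{theorem}

The idea is that a nontrivial degeneracy would place the integer
$|n^2+m^2-n'^2-m'^2|$ strictly between $0$ and $4\sigma/\pi^2$. Both bounds are
read off from a single exact identity (Lemma~\ref{lem:identity}). The complete
proof is in sections \ref{sec:1d} and \ref{sec:proof}.

The proof in \cite{RW} is perturbative. It expands $\Lambda_{n,m}'(\sigma)$
uniformly in $n,m\geq 1$, and controls the remainders by an inequality for
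lattice points on a common circle \cite[Propositions 3.1 and 3.2]{RW}. Points on
the axes, and points on different circles, are handled by further arguments.

The other closely related work is that of Gittins and Helffer \cite{GH1}, who
showed that two curves $\sigma\mapsto\Lambda_{n,m}(\sigma)$ belonging to
different unordered pairs meet at most once in $[0,\infty)$. In
\cite[\S4.3]{GH2} they used this to split the low-lying Neumann eigenvalues.
Together with their uniform bound
$\Lambda_{n,m}(\sigma)-\Lambda_{n,m}(0)=O(\sigma)$ \cite[Lemma 4.1]{GH2}, the
crossing result also implies the existence of $\sigma_0$. That route goes
through a differential equation for $k_n(\sigma)$ and the direction in which two
curves cross, and it must cover the endpoint $\sigma=0$, where the curves may be
tangent. We order the four indices as Gittins and Helffer do, but we use none of
the results just mentioned. Our proof involves no variation of $\sigma$, no
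expansions and no division into cases.

\subsection{Multiplicities for larger $\sigma$}

Nontrivial degeneracies do occur for some $\sigma>0$
\cite[Proposition 3.4]{RW}. Our argument is precise enough to find where they
begin. Let $\kappa=2.0811\ldots$ be the unique root in $(0,\pi)$ of
$4\kappa\tan(\kappa/2)=\kappa^2+\pi^2$, and put
\begin{equation}\label{eq:sigma star}
\sigma_*=\kappa\tan(\kappa/2)=3.5502\ldots
\end{equation}

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[a.]
\item There are no nontrivial degeneracies for $0<\sigma\le\sigma_*$.
\item For every $\sigma_1>\sigma_*$, a nontrivial degeneracy occurs at some
$\sigma\in(\sigma_*,\sigma_1)$.
\end{enumerate}
\end{theorem}

Thus $\sigma_*$ is the largest admissible value of $\sigma_0$. Beyond it the
multiplicities are still bounded, in contrast with both the Neumann and the
Dirichlet spectrum.

\begin{theorem}\label{thm:bounded}
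For every $\sigma>0$, each Robin eigenvalue of the unit square has multiplicity
at most $2\lceil 4\sigma/\pi^2\rceil$.
\end{theorem}

We are not aware of an earlier statement of Theorem~\ref{thm:sharp} or
Theorem~\ref{thm:bounded}. They are proved in section~\ref{sec:larger}, which is
not needed for Theorem~\ref{thm:main}.

\section{The one-dimensional problem}\label{sec:1d}

Throughout this section and the next, $\sigma>0$ is fixed.

\subsection{The secular equation}\label{sec:secular}

We recall the classical solution of the problem
\[
-u''=\mu u \quad\text{on }[0,1],\qquad u'(0)=\sigma u(0),\quad u'(1)=-\sigma u(1),
\]
cf.\ \cite[\S4.3]{Strauss}. Every eigenvalue $\mu$ is positive, since
$\mu\int_0^1u^2=\int_0^1u'^2+\sigma u(0)^2+\sigma u(1)^2$. Write $\mu=k^2$ with
$k>0$, and let $\theta=\arctan(\sigma/k)$. The condition at $0$ makes $u$ a
multiple of $\cos(kx-\theta)$, and for this function
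\[
u'(1)+\sigma u(1)=-\sqrt{k^2+\sigma^2}\,\sin(k-2\theta).
\]
So $k^2$ is an eigenvalue exactly when $k-2\theta\in\pi\mathbb Z$. As $k$ runs
over $(0,\infty)$, the function $k-2\arctan(\sigma/k)$ increases strictly from
$-\pi$ to $\infty$. Hence the eigenvalues are $\mu_0<\mu_1<\dots$, where
$\mu_n=k_n^2$ and $k_n\in(\pi n,\pi(n+1))$ is determined by
\begin{equation}\label{eq:secular}
k_n-2\arctan(\sigma/k_n)=\pi n,\qquad n\ge0.
\end{equation}
The corresponding eigenfunctions $u_n$ form an orthogonal basis of $L^2[0,1]$,
by Sturm--Liouville theory. The products $u_n(x)u_m(y)$ are therefore an
orthogonal basis of $L^2(\Omega)$ made of Robin eigenfunctions, with eigenvalues
$\Lambda_{n,m}=\mu_n+\mu_m$.

\subsection{Squaring the secular equation}

\begin{lemma}\label{lem:identity}
There is a positive, strictly decreasing, strictly convex function $G$ on
$(0,\infty)$ such that
\begin{equation}\label{eq:identity}
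\mu_n+G(\mu_n)=\pi^2n^2+4\sigma\qquad\text{for all }n\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta(\mu)=\arctan(\sigma/\sqrt\mu)$ and
\[
G(\mu)=4\sigma-4\sqrt\mu\,\theta(\mu)+4\theta(\mu)^2 .
\]
Then \eqref{eq:identity} is the square of \eqref{eq:secular}. Since
$\sqrt\mu\,\theta(\mu)=\int_0^\sigma\frac{\mu\,ds}{\mu+s^2}$, we have
\begin{equation}\label{eq:G}
G(\mu)=4\int_0^\sigma\frac{s^2\,ds}{\mu+s^2}+4\theta(\mu)^2>0,
\end{equation}
and so
\[
-G'(\mu)=4\int_0^\sigma\frac{s^2\,ds}{(\mu+s^2)^2}
+\frac{4\sigma\,\theta(\mu)}{\sqrt\mu\,(\mu+\sigma^2)} .
\]
Both terms on the right are positive and strictly decreasing in $\mu$.
\end{proof}

\section{No degeneracies for small $\sigma$: proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proposition}\label{prop:window}
If $\Lambda_{n,m}=\Lambda_{n',m'}$ and $\{n,m\}\ne\{n',m'\}$, then
\[
0<\pi^2\left|n^2+m^2-n'^2-m'^2\right|<4\sigma-\mu_0 .
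\]
\end{proposition}

\begin{proof}
We may label the indices so that $n$ is the smallest of the four and
$n'\le m'$. Then $n<n'$, because $n=n'$ would force $m=m'$. Hence
$\mu_n<\mu_{m'}$, and
\[
h:=\mu_{n'}-\mu_n=\mu_m-\mu_{m'}>0 .
\]
Add the identities \eqref{eq:identity} for $n$ and $m$, and subtract those for
$n'$ and $m'$. The linear terms cancel, leaving
\[
\pi^2(n^2+m^2-n'^2-m'^2)
=\big[G(\mu_n)-G(\mu_n+h)\big]-\big[G(\mu_{m'})-G(\mu_{m'}+h)\big].
\]
Both brackets are positive, as $G$ is strictly decreasing, and the first exceeds
the second, as $G$ is strictly convex. Their difference is therefore positive
and less than the first bracket, which in turn is less than
$G(\mu_n)\le G(\mu_0)$. Finally, $G(\mu_0)=4\sigma-\mu_0$ by
\eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $4\sigma\le\pi^2$, a nontrivial degeneracy would give, by
Proposition~\ref{prop:window}, an integer strictly between $0$ and $1$.
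\end{proof}

\section{Degeneracies for larger $\sigma$: proof of Theorems
\ref{thm:sharp} and \ref{thm:bounded}}\label{sec:larger}

\subsection{The onset of degeneracies}

We now let $\sigma$ vary, remembering that $G$ depends on it. Equation
\eqref{eq:secular} can be written as
$\sigma=k_n\tan\big((k_n-\pi n)/2\big)$, which shows that $k_n(\sigma)$ is a
continuous increasing bijection from $(0,\infty)$ onto $(\pi n,\pi(n+1))$. The
upper bound in Proposition~\ref{prop:window} is
\[
w(\sigma):=G(\mu_0)=4\sigma-k_0^2=k_0\cdot\big(4\tan(k_0/2)-k_0\big).
\]
Both factors are positive and strictly increasing in $k_0\in(0,\pi)$, so $w$
increases continuously and strictly from $0$ to $\infty$. This justifies the
definition of $\kappa$, and shows that the number \eqref{eq:sigma star} is the
unique solution of $w(\sigma_*)=\pi^2$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $\sigma\le\sigma_*$ then $w(\sigma)\le\pi^2$, and part (a) follows from
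Proposition~\ref{prop:window} just as Theorem~\ref{thm:main} did.

For part (b) we compare a lattice point on an axis with one far from the axes,
as is done for irrational rectangles in \cite[\S4.1]{RW}. For $j\ge1$ let
\[
D_j(\sigma)=\Lambda_{0,\,2j^2+1}(\sigma)-\Lambda_{2j,\,2j^2}(\sigma).
\]
Since $(2j^2+1)^2-(2j)^2-(2j^2)^2=1$, the identity \eqref{eq:identity} gives
\[
D_j(\sigma)=\pi^2-w(\sigma)+G(\mu_{2j})+\big[G(\mu_{2j^2})-G(\mu_{2j^2+1})\big].
\]
The last two terms are positive, so $D_j(\sigma_*)>0$ for every $j$. Now fix
$\sigma_1>\sigma_*$. By \eqref{eq:G}, $G(\mu)\to0$ as $\mu\to\infty$, and hence
\[
\lim_{j\to\infty}D_j(\sigma_1)=\pi^2-w(\sigma_1)<0 .
\]
For all large $j$, the continuous function $D_j$ therefore vanishes somewhere in
$(\sigma_*,\sigma_1)$, and each of its zeros is a nontrivial degeneracy.
\end{proof}

\subsection{A bound on the multiplicities}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
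Suppose that exactly $r$ unordered pairs $\{n,m\}$ give a certain eigenvalue, so
that its multiplicity is at most $2r$. By Proposition~\ref{prop:window}, the $r$
integers $n^2+m^2$ are distinct, and any two of them differ by less than
$4\sigma/\pi^2$. Thus $r-1<4\sigma/\pi^2$, that is,
$r\le\lceil4\sigma/\pi^2\rceil$.
\end{proof}

\end{document}
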